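\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\BZ}{\mathbb Z}\nc{\BQ}{\mathbb Q}\nc{\BC}{\mathbb C}\nc{\BN}{\mathbb N}
\nc{\BP}{\mathbb P}\nc{\BF}{\mathbb F}\nc{\BG}{\mathbb G}\nc{\BT}{\mathbb T}
\nc{\CA}{\mathcal A}\nc{\CD}{\mathcal D}\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}
\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}
\nc{\CR}{\mathcal R}\nc{\CT}{\mathcal T}
\nc{\QL}[1]{\mathcal Q^L_{#1}}
\nc{\fE}{\mathfrak E}\nc{\fK}{\mathfrak K}\nc{\fm}{\mathfrak m}
\nc{\fn}{\mathfrak n}\nc{\fb}{\mathfrak b}
\nc{\bK}{\mathbf K}\nc{\bS}{\mathbf S}\nc{\bp}{\mathbf p}\nc{\bq}{\mathbf q}\nc{\br}{\mathbf r}
\nc{\al}{\alpha}\nc{\ga}{\gamma}\nc{\ka}{\kappa}\nc{\ep}{\varepsilon}\nc{\vphi}{\varphi}
\nc{\act}{\triangleright}\nc{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\Fil}{Fil}

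\begin{document}

\title[]{Integral $K$-theory of Quasiflags' Spaces and Quantum Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a complex vector space of dimension $n\ge2$, and let $C=\BP^1$.
To nonnegative integers $\al=(a_1,\dots,a_{n-1})$ one attaches Laumon's space
$\QL\al$ of flags of subsheaves
$\CE_1\subset\dots\subset\CE_{n-1}\subset V\otimes\CO_C$, with $\CE_i$ of rank $i$
and degree $-a_i$. It is a small resolution of Drinfeld's space of quasimaps from
$C$ to the flag variety \cite{k}. Finkelberg and Kuznetsov \cite{fk} found the
generating function of its Betti numbers and made $\mathfrak{sl}_n$ act on
$\bigoplus_\al H^\bullet(\QL\al,\BQ)$ by correspondences. They conjectured that
this module is a local cohomology group of the nilpotent cone, and they asked for
a quantization of their results.

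In this note we construct the quantization over the ring $A=\BZ[q,q^{-1}]$ and
determine the resulting module. Nothing is inverted, so the answer specializes to
every root of unity and every characteristic.

\subsection{}\label{main}
The group $\BG=GL(V)\times\BC^*$ acts on $\QL\al$, the second factor rotating $C$.
Put $\bK=\bigoplus_\al K^\BG(\QL\al)$ and $\nu=n(n-1)/2$.

Two $A$-forms of the quantum group of $\mathfrak{gl}_n$ enter the answer. One is
Lusztig's form $U_A$ with divided powers. The other is the De Concini--Procesi
form $\CA$, which quantizes the functions on the open Bruhat cell of $GL_n$.
Let $\fm$ be the augmentation ideal of the negative part of $\CA$. The local
cohomology $\bS=H^\nu_\fm(\CA)$ is an $\CA$-bimodule, an integral form of the
quantum semiregular bimodule, and it carries the adjoint action of $U_A$.
The definitions are in sections 3 and 5.

\smallskip
{\bf Theorem.} {\em
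a) The correspondences modifying $\CE_i$ by a torsion sheaf of length $k$, twisted
by line bundles as in \eqref{EF}, are the divided powers $E_i^{(k)},F_i^{(k)}$ for
an action of $U_A$ on $\bK$.

b) The modifications supported at $0$ and at $\infty$ give $\bK$ the structure of
an $\CA$-bimodule, whose adjoint action is the action in a).

c) There is an isomorphism $\bK\simeq H^\nu_\fm(\CA)$ of $\CA$-bimodules and of
$U_A$-modules.}

\subsection{}\label{classical}
At $q=1$ the algebra $U_A$ acts through the Kostant $\BZ$-form
$U_\BZ(\mathfrak{sl}_n)$. Let $B_-\subset GL_n$ be the lower triangular subgroup,
$\fn_-$ the space of strictly lower triangular matrices, and $\CN$ the scheme of
matrices with characteristic polynomial $z^n$, all of them over $\BZ$.

\smallskip
{\bf Theorem.} {\em There are isomorphisms of $U_\BZ(\mathfrak{sl}_n)$-modules
$$\bigoplus_\al K^{GL(V)}(\QL\al)\simeq H^\nu_{B_-}(GL_n,\CO),\qquad
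\bigoplus_\al H^\bullet(\QL\al,\BZ)\simeq H^\nu_{\fn_-}(\CN,\CO).$$
On the right the action is by conjugation. On cohomology it is given, up to sign,
by the correspondences of \cite{fk}, and $H^{2c}(\QL\al,\BZ)$ goes to classes of
homogeneity degree $c-\nu-\sum a_i$.}

\subsection{}
Tensored with $\BQ$, the second isomorphism is the statement of \cite{fk},
Conjecture 6.4 (with the choice of $\fn_-$ made as in \cite{ffkm}). The route
proposed there is to show that both sides are tilting and to compare characters.
This route cannot give the integral statement: modulo any prime the module is
{\em not} tilting (Proposition \ref{nottilting}).

We construct a map instead. The key point is that $\bS$ is generated over $A$, under
raising operators and the Cartan subalgebra, by the components of one two-sided
Whittaker vector (Proposition \ref{generation}). These components match the
structure sheaves of the spaces $\QL\al$, which gives a map $\bS\to\bK$. A triangular
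Gram matrix then shows that the map is bijective.

\subsection{}
The action of \cite{fk} was extended to all simple groups, in characteristic zero,
in \cite{ffkm}. A quantum group was first realized on Laumon spaces by Braverman
and Finkelberg \cite{bf}. They identified the {\em localized} $K$-theory of the
spaces of {\em based} quasiflags with the universal Verma module, the structure
sheaves with a Whittaker vector, and a twisted Euler pairing with the Shapovalov
form. Our \ref{local}, \ref{bimodule} and \ref{pairing} are their results in another
normalization. Two commuting actions on the localized cohomology of the projective
spaces $\QL\al$ appear in \cite{fffr}. Without localization, the based spaces give
dual Verma modules, in cohomology \cite{fffr} and in $K$-theory \cite{sh1}.
Relative quasimaps lead to tilting modules in characteristic zero \cite{sh2}.

The semiregular bimodule goes back to Voronov, Arkhipov and Soergel; see \cite{so},
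and \cite{an}, \cite{ar} for quantum and modular versions. The form $\CA$ is that of
\cite{dp}, written in Sevostyanov's generators \cite{se}. It is an integral version
of the even part algebra of \cite{ltv}.

\subsection{}
All our results concern type $A$. The other Dynkin types are discussed, without
proof, in section 8.

\section{$K$-theory of $\QL\al$}

\subsection{Notations}

\subsubsection{}
Weights are elements $\lambda=(\lambda_1,\dots,\lambda_n)$ of $\BZ^n$. The simple
root $\al_i$ has entries $1,-1$ in positions $i,i+1$, and
$2\rho=(n-1,n-3,\dots,1-n)$. We identify a degree $\al$ with $\sum a_i\al_i$, and put
$a_0=a_n=0$. The height of $\al$ is $|\al|=\sum a_i$. The set of Kostant partitions
of $\al$ is $\fK(\al)$. For $\ka\in\fK(\al)$ we write $|\ka|=\al$, and $\#\ka$ is the
number of parts. We put $[k]_s=(s^k-1)/(s-1)$ and $[k]=[k]_q$.

\subsubsection{}
A basis $v_1,\dots,v_n$ of $V$ defines a maximal torus $\BT\subset\BG$. Let $t_j$ be
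the character of $v_j$. The group $\BC^*$ acts on the cotangent lines of $C$ at $0$
and $\infty$ by the characters $s_0=q^{-1}$ and $s_\infty=q$. We put
$$\Lambda=K^\BG(pt)=A[t_1^{\pm1},\dots,t_n^{\pm1}]^{S_n},\qquad
\BF=\BQ(q,t_1,\dots,t_n),\qquad\bK_\al=K^\BG(\QL\al).$$
Set $\CE_0=0$ and $\CE_n=V\otimes\CO_C$. For $x\in\{0,\infty\}$ we have line bundles
$T_j^x=\det(\CE_j|_x)\otimes\det(\CE_{j-1}|_x)^{-1}$ on $\QL\al$.

\subsection{}\label{fixed}
A {\em pattern} of degree $\beta=\sum b_i\al_i$ is an array of integers
$(d_{ij})_{1\le j\le i\le n}$ with $d_{ij}\ge d_{i+1,j}$, $d_{nj}=0$ and
$\sum_jd_{ij}=b_i$. There are $|\fK(\beta)|$ of them. By \cite{fk}, 2.9--2.13, the
smooth projective variety $\QL\al$ has a $\BT$-stable cell decomposition, and its
fixed points are the $S_n$-translates of the quasiflags
$$\CE_i=\bigoplus_{j\le i}v_j\otimes\CO_C(-d^0_{ij}\cdot0-d^\infty_{ij}\cdot\infty),$$
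where $d^0,d^\infty$ are patterns whose degrees add up to $\al$. At such a quasiflag
the characters of $\CE_i|_x$ are $w^x_{ij}=t_js_x^{d^x_{ij}}$.

Hence $K^\BT(\QL\al)$ is free over $K^\BT(pt)$. It equals
$\bK_\al\otimes_\Lambda K^\BT(pt)$ (see \cite{cg}, 5.5 and 6.1). By the localization
theorem and $S_n$-invariance, a class in $\bK_\al$ is determined by its restrictions
to the quasiflags displayed above. Let $M^x$ be the space of finitely supported
$\BF$-valued functions of the pattern $d^x$. We obtain an embedding
$$\bK\subset\bK_\loc:=M^0\otimes_\BF M^\infty.$$
In particular $\bK_\al$ is a torsion free $\Lambda$-module of rank at most
$$r_\al=n!\sum_\beta|\fK(\beta)|\,|\fK(\al-\beta)|.$$

The space $\QL0$ is the flag variety. So $\bK_0=A[t_1^{\pm1},\dots,t_n^{\pm1}]$ is
free of rank $n!$ over $\Lambda$, and its Euler pairing is perfect
(\cite{kl}, 1.6).

\section{Two forms of the quantum group}

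\subsection{}\label{U}
Let $U$ be the $\BQ(q)$-algebra with generators $E_i,F_i$ ($1\le i<n$) and commuting
invertible generators $K_j$ ($1\le j\le n$), subject to the following relations.
First,
\begin{equation}\label{rel}
\begin{gathered}
K_jE_iK_j^{-1}=q^{(\al_i)_j}E_i,\qquad K_jF_iK_j^{-1}=q^{-(\al_i)_j}F_i,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_{i+1}}{q-1}.
\end{gathered}
\end{equation}
Second, the Serre relations: $[E_i,E_j]=0$ for $|i-j|>1$, the element
$Y=[E_i,E_{i+1}]$ satisfies $E_iY=qYE_i$ and $YE_{i+1}=qE_{i+1}Y$, and the $F_i$
satisfy the opposite relations. All brackets are ordinary commutators. There is an
antiautomorphism $\tau$ exchanging $E_i$ with $F_i$ and fixing $K_j$.

In terms of the usual generators $\mathbf E_i,\mathbf F_i,\mathbf k_j$ of
$U_v(\mathfrak{gl}_n)$ with $v^2=q$, we have
$$K_j=\mathbf k_j^2,\qquad E_i=v^{-1}\mathbf E_i\mathbf k_i,\qquad
F_i=\mathbf k_{i+1}\mathbf F_i.$$
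This twist serves to avoid square roots. Lusztig's form $U_A$ is generated over $A$
by $K_j^{\pm1}$, $E_i^{(k)}=E_i^k/[k]!$ and $F_i^{(k)}=F_i^k/[k]!$. Its subalgebra
$U_A^+$ is generated by the $E_i^{(k)}$.

We use the coproduct
$$\Delta K_j=K_j\otimes K_j,\quad\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_{i+1}+1\otimes F_i.$$
An element $y$ of a $U$-bimodule has weight $\lambda$ if
$K_jyK_j^{-1}=q^{\lambda_j}y$ for all $j$. The adjoint action on such an element is
$$E_i\act y=E_iy-q^{\lambda_i}yE_i,\qquad F_i\act y=(F_iy-yF_i)K_{i+1}^{-1}.$$
Put $e_i=(q-1)E_i$, $f_i=(q-1)F_i$, and
$$P_k^m(X,Y)=\frac{(X-q^mY)(X-q^{m+1}Y)\cdots(X-q^{m+k-1}Y)}{(q-1)^k[k]!}.$$
Marking left and right multiplications by $l$ and $r$, we get by iteration
\begin{equation}\label{ad}
E_i^{(k)}\act y=P_k^{\lambda_i}(e_i^l,e_i^r)y,\qquad
F_i^{(k)}\act y=\bigl(P_k^{1-k}(f_i^l,f_i^r)y\bigr)K_{i+1}^{-k}.
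\end{equation}

\subsection{}\label{pbw}
Define root vectors by $E_{a,a+1}=E_a$ and $E_{ab}=[E_a,E_{a+1,b}]$. Put
$e_{ab}=(q-1)E_{ab}$ and $f_{ab}=\tau(e_{ab})$, for $1\le a<b\le n$. They satisfy the
familiar relations of the Hall algebra of the linear quiver \cite{ri}: for
$a<b<c<d$,
\begin{equation}\label{hall}
\begin{gathered}
[e_{ab},e_{bc}]=(q-1)e_{ac},\qquad e_{ab}e_{ac}=qe_{ac}e_{ab},\qquad
e_{ac}e_{bc}=qe_{bc}e_{ac},\\
[e_{ab},e_{cd}]=[e_{ad},e_{bc}]=0,\qquad
e_{ac}e_{bd}-qe_{bd}e_{ac}=(q-1)e_{ad}e_{bc}.
\end{gathered}
\end{equation}
With the convention $f_{aa}=1$, the relations \eqref{rel} give
\begin{equation}\label{mixed}
[E_i,f_{ab}]=\delta_{b,i+1}f_{ai}K_i-\delta_{ai}K_{i+1}f_{i+1,b}.
\end{equation}

Let $N$ be the $A$-algebra generated by the $f_{ab}$. Put $N^+=\tau(N)$ and
$\CA^0=A[K_1^{\pm1},\dots,K_n^{\pm1}]$. The form $\CA\subset U$ is the subalgebra
generated by $N$, $\CA^0$ and $N^+$.

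Give $f_{ab}$ the degree $h(2n-h)$, where $h=b-a$. By \eqref{hall} and the PBW theorem,
the associated graded of $N$ is a ring of $q$-commuting polynomials. So $N$ is
noetherian, and the monomials $f^\ka$ in the $f_{ab}$, taken in any fixed order, form
an $A$-basis indexed by Kostant partitions. We put $e^\ka=\tau(f^\ka)$.

\subsection{Lemma}\label{forms}
{\em a) Multiplication gives
$\CA=N^+\otimes\CA^0\otimes N=N\otimes\CA^0\otimes N^+$, and $\CA/(q-1)$ is
commutative.

b) $U_A\act\CA\subset\CA$.}

{\em Proof.} a) By \eqref{rel}, \eqref{hall} and \eqref{mixed}, the derivations
$[E_i,\cdot\,]$ preserve both $N^+\CA^0N$ and $N\CA^0N^+$. So do their iterated
commutators $[E_{ab},\cdot\,]$. Hence both spaces are stable under multiplication by
$e_{ab}$ on either side, so they equal $\CA$. Also $[e_{ab},\CA]\subset(q-1)\CA$, and
$\tau$ gives the same for $f_{ab}$.

b) The coproducts of divided powers involve only divided powers and the $K_j$. So it
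is enough to act on a generator $y\in\{K_j^{\pm1},e_{ab},f_{ab}\}$. Write $P^m_k$ for
$P_k^m(e_i^l,e_i^r)$. The identity $P_k^{m+1}=P_k^m-q^me_i^rP_{k-1}^{m+1}$ shows that
the property ``$P_k^my\in\CA$ for all $k$'' does not depend on $m$. By a),
$P_1^my\in\CA$. If $y\ne f_i$, the relations show that $P_2^my=0$ for $m=0$ or $m=-1$.
For $y=f_i$ we have $P_2^0y=-e_iK_i$ and $P_3^{-1}y=0$. So the property always holds.
By \eqref{ad} this settles $E_i^{(k)}$, and applying $\tau$ settles $F_i^{(k)}$.
$\Box$

\subsection{Lemma}\label{cell}
{\em Let $\Omega\subset GL_{n,\BZ}$ be the open cell of products $X=u^+tu^-$, where $t$
is diagonal and $u^+$, $u^-$ are upper and lower unitriangular. The formulas
$$t_{jj}=K_j,\qquad u^-_{ba}=e_{ab},\qquad u^+_{ab}=f_{ab}/(K_{a+1}\cdots K_b)$$
identify $\CA/(q-1)$ with $\CO(\Omega)$, and $\act$ with the conjugation action.
The $f_{ab}$ generate the ideal of $B_-$.}

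{\em Proof.} Only the claim about the action needs proof. Let $\xi$ and $\eta$ be the
matrix units in positions $(i,i+1)$ and $(i+1,i)$. Put $h=[\xi,\eta]$ and
$g=f_i/K_{i+1}$. At $q=1$ the operators $E_i\act$ and $F_i\act$ are derivations. The
relations \eqref{rel}, \eqref{hall}, \eqref{mixed} and their images under $\tau$ give,
entry by entry,
\begin{align*}
E_i\act u^+&=u^+t\xi t^{-1}-\xi u^+,&F_i\act u^+&=u^+\eta-\eta u^+-gu^+h,\\
E_i\act t&=-e_iht,&F_i\act t&=ght,\\
E_i\act u^-&=u^-\xi-\xi u^-+e_ihu^-,&F_i\act u^-&=u^-\eta-t^{-1}\eta tu^-.
\end{align*}
Hence $E_i\act X=[X,\xi]$ and $F_i\act X=[X,\eta]$. The divided powers agree as well,
since $\CO(\Omega)$ has no torsion. $\Box$

\section{Correspondences}

\subsection{}\label{corr}
Let $\fE=\fE^\al_{k\al_i}\subset\QL\al\times\QL{\al+k\al_i}$ be the scheme of pairs
$\CE_\bullet\supset\CE'_\bullet$. Thus $\CE_j=\CE'_j$ for $j\ne i$, and
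$\CT=\CE_i/\CE'_i$ is a torsion sheaf of length $k$. We have the projections and the
support map
$$\bp:\fE\to\QL\al,\qquad\bq:\fE\to\QL{\al+k\al_i},\qquad\br:\fE\to C^{(k)}=\BP^k.$$
Put $\CL=\det H^0(\CT)$. Let $\CM$ be the pullback under $\br$ of the equivariant line
bundle whose character at the divisor $(k-r)\cdot0+r\cdot\infty$ is $q^r$.

\smallskip
{\bf Lemma.} {\em The scheme $\fE$ is smooth. The virtual relative tangent bundles of
$\bp$ and $\bq$ are}
\begin{equation}\label{tangent}
T_\bp=\chi(\CE'_i-\CE_{i-1},\CT),\qquad T_\bq=\chi(\CT,\CE_{i+1}-\CE_i),
\end{equation}
{\em where $\chi=\Hom_C-\Ext^1_C$.}

{\em Proof.} Consider any flag
$\CF_1\subset\dots\subset\CF_m\subset\CF_{m+1}=\CE_n$, with equal ranks allowed.
Its deformations and obstructions are $H^0$ and $H^1$ of the kernel of the surjection
$$\textstyle\bigoplus_a\mathcal Hom(\CF_a,\CE_n/\CF_a)\longrightarrow
\bigoplus_a\mathcal Hom(\CF_a,\CE_n/\CF_{a+1}).$$
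The kernel is generically generated by $\operatorname{End}V$, so its $H^1$ on $\BP^1$
vanishes. Hence the scheme of such flags is smooth, with tangent class
$\sum_a\chi(\CF_a,\CF_{a+1}-\CF_a)$. Apply this to $\fE$ and to the two Laumon spaces,
and subtract. $\Box$

\subsection{}\label{local}
Take $k=1$ and $x\in\{0,\infty\}$. Define operators on $\bK$ by
$$\ep_i^x(\ga)=\bq_*(\br^*[\CO_x]\otimes\CL^{-1}\otimes\bp^*\ga),\qquad
\vphi_i^x(\ga)=\bp_*(\br^*[\CO_x]\otimes\bq^*\ga).$$
In this subsection we omit $x$ from $\ep_i^x,\vphi_i^x,w^x_{ij},T_j^x$ and $s_x$.

In the localization formula a fixed point of $\fE$ is weighted by $1/\eu(T_\bp)$ or
$1/\eu(T_\bq)$, where $\eu$ is multiplicative and $\eu(z)=1-z^{-1}$ on a character.
The restriction of $[\CO_x]$ to $x$ is $1-s$. For a vector bundle $\CF$ and a
character $z$ we have
$$\chi(\CF,z\CO_x)=z(\CF|_x)^\vee,\qquad\chi(z\CO_x,\CF)=-(sz)^{-1}\CF|_x.$$
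So \eqref{tangent} gives
\begin{align*}
(\vphi_i\ga)(w)&=\sum_{j=1}^i
\frac{\prod_{m\le i-1}(1-w_{i-1,m}/w_{ij})}{\prod_{m\ne j}(1-w_{im}/w_{ij})}\,
\ga(w_{ij}\mapsto sw_{ij}),\\
(\ep_i\ga)(w)&=\sum_{j=1}^i\frac s{w_{ij}}\,
\frac{\prod_{m\le i+1}(1-w_{ij}/w_{i+1,m})}{\prod_{m\ne j}(1-w_{ij}/w_{im})}\,
\ga(w_{ij}\mapsto s^{-1}w_{ij}).
\end{align*}
A term whose shifted array is not a pattern has coefficient zero. These formulas
extend the operators to $\bK_\loc$, where they act on the factor $M^x$ only.

\smallskip
{\bf Lemma.} {\em a) $\vphi_i[\CO_{\QL{\al+\al_i}}]=[\CO_{\QL\al}]$.

b) $[\vphi_i,\ep_{i'}]=\delta_{ii'}(1-s)(T_i^{-1}-sT_{i+1}^{-1})$.}

{\em Proof.} a) The function $g(z)=\prod_m(1-w_{i-1,m}/z)/\prod_m(1-w_{im}/z)$ has
$g(0)=0$ and $g(\infty)=1$. So the residues of $g\,dz/z$ at the points $w_{ij}$ add up
to $1$.

b) Take the term of $\vphi_i$ shifting a variable $y$ and the term of $\ep_{i'}$
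shifting a different variable $y'$. If $i'\notin\{i,i-1\}$, neither shift affects the
other coefficient. Otherwise the only effect, in either order, is that one factor
$1-y'/y$ becomes $1-y'/(sy)$. So these terms cancel in the commutator.

There remain the diagonal terms for $i=i'$. Put
$$G(z)=\frac1z\cdot
\frac{\prod_m(1-w_{i-1,m}/z)\prod_m(1-sz/w_{i+1,m})}
{\prod_m(1-w_{im}/z)(1-sz/w_{im})}.$$
The $j$-th diagonal terms of $\vphi_i\ep_i$ and of $-\ep_i\vphi_i$ are the residues of
$(1-s)G\,dz/z$ at $w_{ij}$ and at $w_{ij}/s$. Their total is
$(1-s)(G(\infty)-G(0))$, where $G(\infty)=-sT_{i+1}^{-1}$ and $G(0)=-T_i^{-1}$.
$\Box$

\subsection{Proposition}\label{bimodule}
{\em The formulas
\begin{align*}
K_j\ga&=q^{-j}(T^0_j)^{-1}\ga,&e_i\ga&=-q^{1-i}\ep_i^0\ga,&f_i\ga&=\vphi_i^0\ga,\\
\ga K_j&=q^{j-n-1}(T^\infty_j)^{-1}\ga,&\ga e_i&=-q^{i-n-1}\ep_i^\infty\ga,&
\ga f_i&=\vphi_i^\infty\ga
\end{align*}
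make $M^0$ a simple left module and $M^\infty$ a simple right module over
$U\otimes\BF$. In the bimodule $\bK_\loc$ the part of degree $\al$ has weight
$\al+2\rho$.}

{\em Proof.} The relations \eqref{rel} follow from Lemma \ref{local} and from
$T^x_j\ep^x_i=s_x^{(\al_i)_j}\ep_i^xT_j^x$ and its analogue for $\vphi_i^x$. The $K_j$
act on the degree zero line of $M^0$ by algebraically independent scalars, so the Verma
module of $U\otimes\BF$ with this lowest weight is simple. It is therefore the simple
graded quotient of the submodule generated by that line, over the algebra defined by
\eqref{rel} alone. Its weight spaces have dimensions $|\fK(\beta)|$, as do those of
$M^0$. Hence it equals $M^0$, and the Serre relations hold. The same argument applies
to $M^\infty$. Finally, $T_j^\infty=q^{a_j-a_{j-1}}T_j^0$ in degree $\al$. $\Box$

\subsection{Proposition}\label{divided}
{\em The adjoint action of $U_A$ on $\bK_\loc$ preserves $\bK$. For $\ga\in\bK_\al$ and
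$\ga'\in\bK_{\al+k\al_i}$ it is given by}
\begin{equation}\label{EF}
\begin{aligned}
E_i^{(k)}\act\ga&=(-1)^kq^{k(1-i)-k(k+1)/2}\,
\bq_*(\CL^{-1}\otimes\CM^{a_i-a_{i-1}+k-1}\otimes\bp^*\ga),\\
F_i^{(k)}\act\ga'&=q^{k(n-i)-k(k+1)/2}\,(T^\infty_{i+1})^k\otimes
\bp_*(\CM\otimes\bq^*\ga').
\end{aligned}
\end{equation}

{\em Proof.} We treat two cases together. Either $X^x=\ep_i^x$ and
$X_k(\CF)=\bq_*(\CL^{-1}\otimes\CF\otimes\bp^*\,\cdot\,)$, or $X^x=\vphi_i^x$ and
$X_k(\CF)=\bp_*(\CF\otimes\bq^*\,\cdot\,)$. Let $X^x_r$ be the contribution to
$X_r(\CO)$ of the fixed points at which $\CT$ is supported at $x$. With $s=s_x$, we
claim that
\begin{equation}\label{power}
(X^x)^r=(1-s)^r\,[r]_s!\,X_r^x.
\end{equation}

A matrix coefficient of the left side is a sum over $\BT$-stable chains
$\CE_i=\CE^0\supset\dots\supset\CE^r=\CE_i'$ with quotients
$\CT_a=\CE^{a-1}/\CE^a=z_a\CO_x$. By \eqref{tangent}, in both cases the sum of the
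relative tangent classes of the $r$ steps exceeds that of $\fE^\al_{r\al_i}$ by
$$\sum_{a<b}\chi(\CT_b,\CT_a)=(1-s^{-1})\sum_{a<b}z_a/z_b.$$
So the chain contributes the matrix coefficient of $(1-s)^rX^x_r$ multiplied by
$\prod_{a<b}(z_a-sz_b)/(z_a-z_b)$. The characters of $H^0(\CT)$ are distinct. The chains
correspond to those orderings of them in which $z$ precedes $sz$ whenever both occur,
and for any other ordering the product vanishes. The sum of the products over all
orderings is $[r]_s!$ (\cite{m}, III.1.4). This proves \eqref{power}.

The classes \eqref{tangent} are sums of a term at $0$ and a term at $\infty$. Hence
$X_k(\CM^c)=\sum_rq^{cr}X^0_{k-r}X^\infty_r$. The $q$-binomial theorem and
\eqref{power} now give
$$P_k^m(X^0,X^\infty)=\sum_r
\frac{(-1)^rq^{mr+r(r-1)/2}(X^0)^{k-r}(X^\infty)^r}{(q-1)^k[k-r]!\,[r]!}
=q^{-k(k+1)/2}X_k(\CM^{m+k}).$$
Substitute this into \eqref{ad}, with $\lambda_i=n+1-2i+a_i-a_{i-1}$. $\Box$

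This proves Theorem \ref{main} a).

\subsection{Corollary}\label{right}
{\em The right action of $\CA^0N^+$ preserves $\bK$.}

{\em Proof.} This is clear for $K_j^{\pm1}$ and $e_i$. Since
$e_{ab}=E_a\act e_{a+1,b}$, for $\ga$ of weight $\lambda$ we have
$$q^{\lambda_a}\ga e_{ab}=E_a\act(\ga e_{a+1,b})-(E_a\act\ga)e_{a+1,b}.$$
Now use induction on $b-a$. $\Box$

\section{Local cohomology}

\subsection{}\label{defS}
Let $N_{\ge k}\subset N$ be the sum of the weight spaces $N_{-\beta}$ with
$|\beta|\ge k$, and put $\fm=N_{\ge1}$. The ideals $N_{\ge k}$ are cofinal with the
powers of $\fm$. For a left $N$-module $Y$ put
$$H^j_\fm(Y)=\varinjlim_k\Ext^j_N(N/N_{\ge k},Y).$$
These are the derived functors of the submodule $H^0_\fm(Y)$ of $\fm$-torsion elements.

\smallskip
{\bf Definition.} $\bS=H^\nu_\fm(\CA)$.
\smallskip

Let $\CR$ be one of the rings $\CA\otimes\CA^{op}$, $U\otimes U^{op}$ or
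$\CA\rtimes D$. Here $D\subset U_A$ is the Hopf subalgebra with $A$-basis
$K^\mu E_i^{(k)}$, or the one with $A$-basis $K^\mu F_i^{(k)}$, for a fixed $i$.
By Lemma \ref{forms}, $\CR$ is flat as a right $N$-module, so injective $\CR$-modules are
injective over $N$. By the same lemma, an element of $\CA$ whose weight has height at
most $-k$ lies in $\CA N_{\ge k}$. Hence $H^0_\fm(Y)$ is an $\CR$-submodule of any
$\CR$-module $Y$. Thus $H^j_\fm(Y)$ is naturally an $\CR$-module, and it can be computed
from any resolution by $H^0_\fm$-acyclic $\CR$-modules.

So $\bS$ is an $\CA$-bimodule on which all $E_i^{(k)}$ and $F_i^{(k)}$ act. By naturality,
the map $\bS\to H^\nu_\fm(U)=\bS\otimes\BQ(q)$ takes these operators to the adjoint
action on the $U$-bimodule $\bS\otimes\BQ(q)$. This map is injective by the next
proposition. Hence $\bS$ is a $U_A$-module under $\act$.

\subsection{}\label{structure}
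Let $N^\vee=\bigoplus_\beta\Hom_A(N_{-\beta},A)$, with the bimodule structure
$(a\phi b)(c)=\phi(bca)$. Let $\sigma\in N^\vee$ be the augmentation.

\smallskip
{\bf Proposition.} {\em We have $H^j_\fm(\CA)=0$ for $j\ne\nu$. There is an embedding
of $N$-bimodules $N^\vee\subset\bS$ such that $\sigma$ has weight $2\rho$ and}
$$\bS=N^\vee\otimes_N\CA=N^\vee\otimes\CA^0\otimes N^+.$$

{\em Proof.} Since $N$ is noetherian and $\CA$ is a free left $N$-module, we have
$H^j_\fm(\CA)=H^j_\fm(N)\otimes_N\CA$. We compute $H^j_\fm(N)$.

List the $f_{ab}$ by nonincreasing height as $x_1,\dots,x_\nu$, and put
$N_r=N/(x_1,\dots,x_r)$. By \ref{pbw}, $x_r$ is a nonzerodivisor of $N_{r-1}$ which
commutes with each generator up to a power of $q$. Rees' lemma, applied $\nu$ times,
shows that $\Ext^j_N(A,N)$ vanishes for $j\ne\nu$, and is $A$ in weight $2\rho$ for
$j=\nu$. The module $N/N_{\ge k}$ is an iterated extension of copies of $A$. So
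$H^j_\fm(N)=0$ for $j\ne\nu$, and $H=H^\nu_\fm(N)$ is $A$-free with the character of
$N^\vee$ shifted by $2\rho$. Left exactness of $\Ext^\nu_N(\cdot,N)$ identifies the
annihilator of $\fm$ in $H$ with $\Ext^\nu_N(A,N)$, the lowest weight space. The same
holds after base change to any residue field of $A$.

Choose a generator of the lowest weight space. Send $h\in H$ to the functional whose
value on $a$ is the lowest component of $ah$. This left $N$-linear map $H\to N^\vee$ is
injective over every residue field. Comparing ranks, we see that it is bijective.

The right action of $f_i$ on $H$ becomes a left linear endomorphism of $N^\vee$ of weight
$-\al_i$. So it is $c_i$ times the standard right action of $f_i$, for some $c_i\in A$.
To find $c_i$, choose the order so that $x_\nu=f_i$. The sequences
$$0\longrightarrow N_{r-1}\xrightarrow{\ \cdot x_r\ }N_{r-1}\longrightarrow N_r
\longrightarrow0$$
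show inductively that $H^j_\fm(N_r)=0$ for $j<\nu-r$. Hence their connecting maps give
embeddings
$$A[f_i^{\pm1}]/A[f_i]\subset H^1_\fm(N_{\nu-1})\subset H^2_\fm(N_{\nu-2})\subset\dots
\subset H.$$
These are left linear, and they commute with the right action of $f_i$ up to powers of
$q$. The image $h$ of $f_i^{-2}$ has weight $2\rho+\al_i$ and satisfies
$hf_i=q^mf_ih\ne0$ for some $m$. Thus $c_i=q^m$.

Finally, replacing $H\subset\bS$ by $HK^\mu$ multiplies $c_i$ by $q^{\mu_{i+1}-\mu_i}$.
For a suitable $\mu\in\BZ^n$ all $c_i$ become $1$. The $f_i$ generate $N\otimes\BQ(q)$,
so $HK^\mu\simeq N^\vee$ as a bimodule. $\Box$

We write $\bS_\al$ for the weight space of weight $\al+2\rho$. Thus
$\bS_0=\sigma\CA^0=\CA^0\sigma$.

\subsection{}\label{drinfeld}
A functional $\phi$ on $N$ is determined by its values on the words
$f_{j_1}\cdots f_{j_m}$. For such a word put $\beta_p=\al_{j_1}+\dots+\al_{j_{p-1}}$.
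Define
$$(L_i\phi)(f_{j_1}\cdots f_{j_m})=\sum_{p:\,j_p=i}q^{(\beta_p)_i}\,
\phi(f_{j_1}\cdots\widehat{f_{j_p}}\cdots f_{j_m}),$$
and define $R_i$ by the same formula with the exponent $(\beta_p)_{i+1}$.

We use the duality between Lusztig's form and the De Concini--Procesi form under the
Drinfeld pairing. It follows from the orthogonality of PBW bases (\cite{j}, 8.29--8.30;
\cite{l}, 38.2). In our generators it says that
{\em the assignment $E_{i_1}\cdots E_{i_m}\mapsto L_{i_1}\cdots L_{i_m}\sigma$ defines an
isomorphism of $A$-modules $U_A^+\simeq N^\vee$.}

We identify these two modules, so that $L_i$ is left multiplication by $E_i$. The
definitions give $R_i\sigma=L_i\sigma$ and $R_iL_j=q^{(\al_j)_{i+1}}L_jR_i$. So on each
weight space $R_i$ is right multiplication by $E_i$, up to a power of $q$.

Let $\psi_\al$ take the value $1$ on every word of weight $-\al$. If
$\beta=\sum_{j\ge i}b_j\al_j$, then $L_i\psi_\beta=[b_i+1]\psi_{\beta+\al_i}$. Therefore
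\begin{equation}\label{psi}
\psi_\al=E_1^{(a_1)}E_2^{(a_2)}\cdots E_{n-1}^{(a_{n-1})}\in N^\vee.
\end{equation}
These are the components of a two-sided Whittaker vector:
$f_i\psi_{\al+\al_i}=\psi_{\al+\al_i}f_i=\psi_\al$.

\subsection{Lemma}\label{span}
{\em Let $U_{\ge i}\subset U_A^+$ be generated by the $E_j^{(k)}$ with $j\ge i$. It is
spanned over $A$ by the products $u'E_i^{(a)}u''$ with $u',u''\in U_{\ge i+1}$.}

{\em Proof.} We use descending induction on $i$, the case $i=n-1$ being trivial. It
suffices to treat $E_i^{(a)}uE_i^{(b)}$ with $u\in U_{\ge i+1}$. By the induction
hypothesis, and since $U_{\ge i+2}$ commutes with $E_i$, we may take $u=E_{i+1}^{(c)}$.
With $Y=[E_i,E_{i+1}]$ we have the rank two identity (\cite{l}, 42.1.2)
$$E_i^{(a)}E_{i+1}^{(c)}=\sum_mE_{i+1}^{(c-m)}Y^{(m)}E_i^{(a-m)}.$$
By induction on $m$, it shows that every $Y^{(m)}E_i^{(l)}$ lies in the span. Multiplying
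it on the right by $E_i^{(b)}$ finishes the proof. $\Box$

\subsection{Proposition}\label{generation}
{\em For every $\al$,}
$$\bS_\al=\psi_\al\CA^0+\sum_{i}\sum_{k\ge1}E_i^{(k)}\act\bS_{\al-k\al_i}
+\sum_{\beta\ne0}\bS_{\al-\beta}N^+_\beta.$$

{\em Proof.} Let $\nabla=\bS/\sum_{\beta\ne0}\bS N^+_\beta$. By Proposition
\ref{structure}, the map $y\mapsto(a\mapsto ay)$ identifies $\nabla_\al$ with
$\Hom_A(N_{-\al},\bS_0)=(U_A^+)_\al\otimes\bS_0$. By \eqref{ad}, the operator
$E_i^{(k)}\act$ induces on $\nabla$ the left action of $E_i^{(k)}$.

To compute this action, move $E_i$ to the left in $f_{j_1}\cdots f_{j_m}E_iy$ by means of
\eqref{rel}. The term with $E_i$ in front vanishes for weight reasons. We get
$$E_i=\mathsf a+\mathsf b,\qquad\mathsf a=R_i\otimes K_{i+1},\qquad
\mathsf b=-L_i\otimes K_i,\qquad\mathsf b\mathsf a=q\mathsf a\mathsf b.$$
With $\exp_q(z)=\sum z^k/[k]!$, it follows that
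$\exp_q(\mathsf a)=\exp_q(E_i)\exp_q(\mathsf b)^{-1}$. Since
$\exp_q(z)^{-1}=\sum(-1)^kq^{k(k-1)/2}z^k/[k]!$, we obtain
$$\mathsf a^{(k)}y\equiv(-1)^kq^{k(k-1)/2}\,\mathsf b^{(k)}y\pmod{\nabla'},\qquad
\text{where }\nabla'=\sum_j\sum_{r\ge1}E_j^{(r)}\nabla.$$
So, for homogeneous $u\in U_A^+$, the subspaces $uE_i^{(k)}\otimes\bS_0$ and
$E_i^{(k)}u\otimes\bS_0$ have the same image in $\nabla/\nabla'$. In other words, we may
rotate a monomial in divided powers cyclically.

By Lemma \ref{span}, $(U_A^+)_\al$ is spanned by monomials $u'E_1^{(a_1)}u''$ with
$u',u''\in U_{\ge2}$. Rotate such a monomial to $E_1^{(a_1)}u''u'$. Expand $u''u'$ in
monomials $v'E_2^{(a_2)}v''$ with $v',v''\in U_{\ge3}$. As $v'$ commutes with $E_1$, we can
rotate again to $E_1^{(a_1)}E_2^{(a_2)}v''v'$. Continuing, we arrive at multiples of the
monomial \eqref{psi}. Thus $\psi_\al\CA^0$ maps onto $(\nabla/\nabla')_\al$. $\Box$

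\section{The isomorphism}

\subsection{Lemma}\label{map}
{\em There is a map of $\CA$-bimodules $\Psi:\bS\to\bK_\loc$ with
$\Psi(\psi_\al)=[\CO_{\QL\al}]$ for all $\al$.}

{\em Proof.} Define $\Psi_0:\bS_0\to\bK_0$ by $\Psi_0(\sigma k)=[\CO]k$ for $k\in\CA^0$.
It is bijective. It is also left $\CA^0$-linear, since both sides have weight $2\rho$.

The modules $M^0$ and $M^\infty$ are simple Verma modules. So
$\ga\mapsto(a\otimes b\mapsto a\ga b)$ identifies the degree $\al$ part of $\bK_\loc$ with
$\Hom_A(\bigoplus_\beta N_{-\beta}\otimes N_{\beta-\al},\BF)$. For $y\in\bS_\al$ define
$\Psi(y)$ by $a\Psi(y)b=\Psi_0(ayb)$. Then $\Psi$ commutes with $N$ and $\CA^0$ on both
sides.

Put $\delta(y)=\Psi(e_iy)-e_i\Psi(y)$. By \eqref{rel}, $\delta$ commutes with all $f_j$ on
both sides. By induction on $\al$, the element $\delta(y)$ is killed by all of them. It
has nonzero degree, so it vanishes. The right action of $e_i$ is treated in the same way.

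The formula for $\Psi(\psi_\al)$ follows from Lemma \ref{local} a). $\Box$

\subsection{Lemma}\label{integral}
$\Psi(\bS)\subset\bK$.

{\em Proof.} Being a bimodule map, $\Psi$ commutes with $\act$. Use induction on $\al$
and Proposition \ref{generation}. The three summands there are mapped into $\bK$ by Lemma
\ref{map}, Proposition \ref{divided} and Corollary \ref{right}. $\Box$

\subsection{}\label{pairing}
Let $\CD=\bigotimes_{i<n}\det R\Gamma(C,\CE_i)^{-1}$. Define a $\Lambda$-valued pairing on
$\bK_\al$ by
$$\langle\ga,\ga'\rangle=\chi(\QL\al,\ga\otimes\ga'\otimes\CD).$$
On $\fE^\al_{\al_i}$ we have $\bq^*\CD=\CL\otimes\bp^*\CD$. By the projection formula,
$\ep_i^x$ is adjoint to $\vphi_i^x$. Hence the left (resp.\ right) action of $e^\ka$ is
adjoint to the left (resp.\ right) action of $f^\ka$, up to a unit of $A$. On $\bK_0$ the
pairing is perfect, by \ref{fixed}.

\subsection{Proof of Theorem \ref{main}}
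Let $\{x_\mu\}\subset N^\vee$ be the basis dual to $\{f^\mu\}$. Choose
$k_1,\dots,k_{n!}\in\CA^0$ such that the $\Psi(k_j\sigma)$ form a $\Lambda$-basis of $\bK_0$.
There are exactly $r_\al$ elements $e^\ka k_jx_\mu$ with $|\ka|+|\mu|=\al$. By Lemma
\ref{integral}, pairing with their images under $\Psi$ defines a $\Lambda$-linear map
$$\Theta:\bK_\al\longrightarrow\Lambda^{r_\al}.$$

By Proposition \ref{structure}, $\bS_\al$ is the direct sum of the spaces
$x_{\mu'}\CA^0e^{\ka'}$ with $|\mu'|+|\ka'|=\al$. For $k\in\CA^0$ we have, up to a unit of
$A$,
$$\bigl\langle\Psi(e^\ka k_jx_\mu),\Psi(x_{\mu'}ke^{\ka'})\bigr\rangle=
\bigl\langle\Psi(k_jx_\mu f^{\ka'}),\Psi(f^\ka x_{\mu'}k)\bigr\rangle.$$
The right side vanishes unless $|\ka'|\le|\mu|$. If $|\ka'|=|\mu|$, it equals
$$\delta_{\mu\ka'}\,\delta_{\ka\mu'}\,\langle\Psi(k_j\sigma),\Psi(\sigma k)\rangle.$$
So $\Theta\Psi$ is block triangular. Its diagonal blocks $\CA^0\to\Lambda^{n!}$ are
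bijective, because the pairing on $\bK_0$ is perfect. Hence $\Theta\Psi$ is bijective.

In particular $\Theta$ is onto. Its source is torsion free of rank at most $r_\al$, so
$\Theta$ is bijective. Therefore $\Psi:\bS\to\bK$ is bijective. This proves b) and c).
$\Box$

\section{Integral cohomology}

In this section $q=1$, and we prove Theorem \ref{classical}.

\subsection{}
By \ref{fixed}, $\bK/(q-1)=\bigoplus_\al K^{GL(V)}(\QL\al)$ and
$\bK\otimes_\Lambda\BZ=\bigoplus_\al K(\QL\al)$. Since $H^{\nu+1}_\fm(\CA)=0$, we have
$\bS/(q-1)=H^\nu_\fm(\CA/(q-1))$. The modules $N/N_{\ge k}$ are $A$-free, so this can be
computed over $N/(q-1)$. By Lemma \ref{cell} and \ref{defS}, it is
$$H^\nu_{B_-}(\Omega,\CO)=H^\nu_{B_-}(GL_n,\CO)$$
with the conjugation action. This gives the first isomorphism of the theorem.

\subsection{Lemma}\label{centre}
{\em Multiplication by a class function $z$ on $GL_n$ corresponds under $\Psi$ to
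multiplication by $z(t_1^{-1},\dots,t_n^{-1})\in K^{GL(V)}(pt)$.}

{\em Proof.} The difference $\delta$ of the two operators on $\bS/(q-1)$ preserves weights,
commutes with all $f_{ab}$ and $F_i$, and vanishes in degree $\al=0$. Let $y$ have degree
$\al\ne0$. By induction, $\delta(y)$ is killed by all $f_{ab}$ and $F_i$. So
$\delta(y)=\sigma g$, where $g\in\CO(B_-)$ has weight $\al$ and is invariant under conjugation
by the unipotent radical of $B_-$. A generic element of $B_-$ is conjugate under this group
to its diagonal part. Hence $g=0$. $\Box$

\subsection{}\label{basis}
Local cohomology in the top degree $\nu$ is right exact, and $X\mapsto X-1$ identifies the
unipotent cone with $\CN$. So Lemma \ref{centre} gives an isomorphism
$$\Psi:M:=H^\nu_{\fn_-}(\CN,\CO)\longrightarrow\bigoplus_\al K(\QL\al).$$
Let $y_{ab}$ be the entries of $X-1$. Let $M^m_\al$ be the part of $M$ of weight $\al+2\rho$
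and of degree $m$ in the $y_{ab}$.

The module $M$ is the quotient of $H^\nu_{\fb_-}(\mathfrak{gl}_n,\CO)$ by the coefficients of
the characteristic polynomial. Filter $H^\nu_{\fb_-}(\mathfrak{gl}_n,\CO)$ by the order of the
pole. The graded pieces are free over $\CO(\fb_-)$, and these coefficients act on them by the
regular sequence of elementary symmetric functions of the $y_{aa}$. Hence $M_\al$ has the
$\BZ$-basis
$$\mathfrak S_w(y_{11},\dots,y_{nn})\prod_{a<b}y_{ba}^{\ka_{ab}}\,y_{ab}^{-1-\ka'_{ab}},
\qquad w\in S_n,\quad|\ka|+|\ka'|=\al,$$
where $\mathfrak S_w$ are the Schubert polynomials. This element has degree
$\ell(w)+\#\ka-\#\ka'-\nu$.

On the other hand, Theorem 2.7 of \cite{fk} states that
$$\sum_{\al,c}\dim H^{2c}(\QL\al,\BQ)\,t^{c-|\al|}e^\al=
\frac{\sum_{w\in S_n}t^{\ell(w)}}{\prod_{\theta>0}(1-te^\theta)(1-t^{-1}e^\theta)}.$$
So $M_\al^m$ and $H^{2(m+\nu+|\al|)}(\QL\al,\BZ)$ have the same rank.

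\subsection{Proof of Theorem \ref{classical}}
Let $\Fil^m\subset K(\QL\al)$ consist of the classes whose Chern character lies in degrees
$\ge2(m+\nu+|\al|)$. Because of the cell decomposition, the associated graded group is
$H^\bullet(\QL\al,\BZ)$. By \eqref{tangent}, the maps $\bp$ and $\bq$ have relative dimensions
$k$ and $-k$. So, by the Riemann--Roch theorem, the operators \eqref{EF} preserve $\Fil$. They
induce $(-1)^k\bq_*\bp^*$ and $\bp_*\bq^*$, which are up to sign the operators of \cite{fk}.

The function $y_{nn}=K_n-1$ acts as a line bundle minus $1$, so it maps $\Fil^m$ to
$\Fil^{m+1}$. Taking commutators with the $E_i$ and $F_i$, we get the same for all $y_{ab}$.

We claim that $M\otimes\BQ$ is generated, under the $E_i$ and the $y_{ab}$, by the spaces
$M_\al^{-\nu-|\al|}$. Indeed, $M/\sum_{a\ge b}y_{ab}M=H^\nu_{\{0\}}(\fn,\CO)$, where $\fn$ is the
space of strictly upper triangular matrices. This is the graded dual of $\CO(\fn)$, shifted by
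degree $-\nu$ and weight $2\rho$. Over $\BQ$ its coinvariants under the $E_i$ are dual to the
invariants $\BQ[\fn]^\fn=\BQ[y_{12},\dots,y_{n-1,n}]$. The invariants of weight $-\al$ have degree
$|\al|$. The claim follows by the graded Nakayama lemma.

Now $\Fil^{-\nu-|\al|}$ is all of $K(\QL\al)$. So the claim gives
$\Psi(M_\al^{\ge m})\subset\Fil^m$. Both sides are saturated subgroups, of the same rank by
\ref{basis}, so they are equal. Passing to the associated graded groups gives the second
isomorphism. $\Box$

\subsubsection{Remark}
We obtain a $\BZ$-basis of $H^\bullet(\QL\al,\BZ)$ indexed by the triples $(w,\ka,\ka')$, in
complex degrees $\ell(w)+|\al|+\#\ka-\#\ka'$. These are the numbers expected in \cite{fk},
2.13.1, as dimensions of cells. We do not claim that this basis comes from a cell decomposition.

\subsection{Proposition}\label{nottilting}
{\em Let $\Bbbk$ be a field of characteristic $p>0$. The module
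$\bigoplus_\al H^\bullet(\QL\al,\Bbbk)\simeq H^\nu_{\fn_-}(\CN_\Bbbk,\CO)$ is not free over
$U_\BZ(\fn)\otimes\Bbbk$. So it has no Verma filtration and is not tilting.}

{\em Proof.} In a free module, $E_i^{(k)}$ is injective on the lowest weight space. Let
$\ga\ne0$ be the class of the line in the flag variety $\QL0$ obtained by fixing all $\CE_j$ with
$j\ne i$. The quasiflags of degree $k\al_i$ with these $\CE_j$ form a space $\BP^{2k+1}$. The
preimage of the line under $\bp$ is $\BP^1\times\BP^k$, and $\bq$ maps it to $\BP^{2k+1}$ by the
Segre embedding, which has degree $k+1$. Hence $E_i^{(p-1)}\ga=0$. $\Box$

\section{A conjecture}

\subsection{}
For a simple simply connected group $G$ of another type, the Langlands dual Lie algebra acts on
the intersection cohomology of Drinfeld's spaces in characteristic zero \cite{ffkm}. Our proof
does not extend to this setting, because the integrality of the operators in section 4 rests on
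the smoothness of Laumon's spaces. For the same reason we do not know what should replace $\bK$.
For cohomology we expect the following.

\smallskip
{\bf Conjecture.} Let $\BZ'$ be obtained from $\BZ$ by inverting the bad primes of $G$. The
intersection cohomology of Drinfeld's spaces with coefficients in $\BZ'$ is stable under the
Kostant form of the dual Lie algebra. It is isomorphic to $H^{\dim\fn_-}_{\fn_-}(\CN,\CO)$, where
$\CN$ is the dual nilpotent cone over $\BZ'$.

\end{document}
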